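\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\title{Order Parameters of the $\mathfrak{sl}_n$ Chiral Potts Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using the matrix star--triangle relations, we compute the order parameters between any two layers of the $\mathfrak{sl}_n$ chiral Potts quantum chain, to all orders of the low-temperature expansion.
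\end{abstract}
\maketitle

\section{Introduction}

The spontaneous magnetization is the basic one-point function of a solvable model with an ordered phase. For the Ising model it was found by Onsager and Yang~\cite{Yang}. For the $N$-state chiral Potts model~\cite{BPA}, series expansions led Howes, Kadanoff and den Nijs~\cite{HKN} (for $N=3$) and Albertini, McCoy, Perk and Tang~\cite{AMPT} to conjecture that
\begin{equation}\label{eq:AMPT}
\langle\omega^{rs}\rangle=(1-k'^2)^{r(N-r)/2N^2},\qquad 0\le r\le N,
\end{equation}
where $s$ is a spin in the bulk and $\omega=e^{2\pi\mathrm i/N}$. Baxter~\cite{Baxter} derived this formula in 2005, under an analyticity assumption, by the broken rapidity line method of Jimbo, Miwa and Nakayashiki~\cite{JMN}. Algebraic derivations in the superintegrable case followed~\cite{Iorgov,BaxterDet,AYP}.

The $\mathfrak{sl}_n$ chiral Potts models~\cite{DJMM,BKMS} have spins with $n$ components, and $2n-3$ moduli in place of the single modulus $k'$. They are the $n$-layer versions of the three-dimensional Zamolodchikov--Bazhanov--Baxter model~\cite{BB}. Their free energy was studied in~\cite{BB}, Hamiltonian limits for few layers in~\cite{BQ}, and the Bethe ansatz for three layers in~\cite{BM}. We know of no formula for an order parameter with $n\ge3$. One obstacle is that Baxter's argument moves a single rapidity line through the lattice, whereas the star--star relations available for $n\ge3$ move the lines in pairs.

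Kashaev~\cite{K} has recently removed this obstacle. He showed that the weights of these models satisfy matrix star--triangle relations (MSTR), in which a Fourier transformation places the weights in a twisted group algebra. The MSTR allow one to move a single line, and they define a quantum chain which for $n=2$ is the integrable chiral Potts chain.

In this work, we determine the order parameters of this chain between any two layers, for all $n$ and $N$. They are products of powers of cross-ratios of the branch points of the rapidity curve (Theorem~\ref{thm:main}). The result is an identity of low-temperature series, proved without analyticity assumptions; its scope is discussed in Remark~\ref{rem:scope}. From~\cite{Baxter} we take the idea of breaking a line, folding it to the left and to the right, and comparing the singularities of the two results. What is new is the choice of the line. It is oriented against the lines of the chain, and its rapidity is placed near each of the $n$ pairs of branch points in turn.

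\section{Definition of the chain and first examples}

Fix integers $n,N\ge2$ and a root of unity $\omega\in\C$ of order $N$. Layer indices are taken modulo $n$, and $\delta_1,\dots,\delta_n$ is the standard basis of $\Z^n$. Put
\[
G=\Big\{x\in(\Z/N\Z)^n\Bigm|\sum_lx_l=0\Big\},\qquad \chi(x,y)=\omega^{\sum_{1\le k<l\le n}x_ky_l}.
\]
The group $G$ is generated by $\alpha_l=\delta_l-\delta_{l+1}$. With $(x^\pm)_l=x_{l\mp1}$, we have
\begin{equation}\label{eq:chi}
\chi(x,\alpha_l)=\omega^{-x_l},\qquad\chi(\alpha_l,x)=\omega^{x_{l+1}},\qquad\chi(y,x)\chi(x,y^+)=1.
\end{equation}
In particular, the bicharacter $\chi$ is non-degenerate.

Choose distinct \emph{branch points} $a_l,b_l$ and roots $\kappa_{k,l}$ with $\kappa_{k,l}^N=a_k-b_l$. A \emph{rapidity} $p$ is a point of the curve
\[
A_l(p)^N=u_p-a_l,\qquad B_l(p)^N=u_p-b_l,\qquad l\in\Z/n\Z.
\]
For rapidities $p,q$ and $j\in\Z$, define $\varphi^j_l(m)$, $m\in\Z$, by $\varphi^j_l(0)=1$ and
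\begin{equation}\label{eq:phi}
\frac{\varphi^j_l(m+1)}{\varphi^j_l(m)}=\frac{X_l-\omega^{-m}Y_l}{\kappa_{l+j,l}},\qquad X_l=A_{l+j}(p)B_l(q),\quad Y_l=B_l(p)A_{l+j}(q).
\end{equation}
Since $X_l^N-Y_l^N=\kappa_{l+j,l}^N(u_p-u_q)$, we have $\varphi^j_l(m+N)=(u_p-u_q)\varphi^j_l(m)$. Hence the weights
\[
c^j_x(p,q)=\prod_l\varphi^j_l(x_l),\qquad x\in G,
\]
are well defined, provided that we use integer representatives with $\sum_lx_l=0$. The recursion also gives the shift rules
\begin{equation}\label{eq:shift}
\varphi^j_l(m)\big|_{Y_l\to\omega Y_l}=\frac{\varphi^j_l(m-1)}{\varphi^j_l(-1)},\qquad
\varphi^j_l(m)\big|_{X_l\to\omega X_l}=\omega^m\frac{\varphi^j_l(m+1)}{\varphi^j_l(1)}.
\end{equation}

To each $j\in\Z$, called a \emph{face}, attach generators $r^j_x$, $x\in G$, with $r^j_0=1$ and
\begin{equation}\label{eq:alg}
r^j_xr^j_y=\chi(x,y)r^j_{x+y},\qquad r^j_xr^{j+1}_y=\chi(y,x)r^{j+1}_yr^j_x.
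\end{equation}
Generators on non-adjacent faces commute. Put $R_j(p,q)=\sum_{x\in G}c^j_x(p,q)r^j_x$, so that $R_j(q,q)=1$.

We use two results of~\cite{K}. The first is the solution of the MSTR~\cite[Section 3.7]{K}:
\begin{equation}\label{eq:mstr}
R_j(p,q)R_{j+1}(p,r)R_j(q,r)\propto R_{j+1}(q,r)R_j(p,r)R_{j+1}(p,q).
\end{equation}
The second is the Fourier duality behind it~\cite[Lemma 3]{K}: for all $x,z\in G$,
\begin{equation}\label{eq:dual}
c^j_z(q,r)\sum_{y\in G}\frac{c^j_y(p,q)}{c^j_{y+z}(p,r)}\chi(x,y)\chi(y,z)
=C\,c^{j+1}_x(q,r)\sum_{y\in G}\frac{c^{j+1}_y(p,q)}{c^{j+1}_{y+x}(p,r)}\chi(x,y)\chi(y,z),
\end{equation}
where $C$ does not depend on $x,z$. Clearly $C=1$ at $p=q$.

\begin{remark}\label{rem:dict}
In~\cite{K}, an element of $G$ is a spin $s\in(\Z/N\Z)^n/\langle(1,\dots,1)\rangle$, and our coordinates are its differences $s_{l+1}-s_l$. The coordinates $h^+_l,h^-_l$ used there are constant multiples of $A_l,B_l$, and $c^0_x=c_x$, $c^1_x=\chi(x,x)\hat c_x$. The $w$- and $v$-weights represent $R_0$ and a multiple of $R_1$, in a faithful representation of the algebra generated by $r^0,r^1$. This gives~\eqref{eq:mstr} and~\eqref{eq:dual} for $j=0$. The general case follows on replacing $a_l$ by $a_{l+j}$. Algebras of the type~\eqref{eq:alg} also occur in the theory of cluster $R$-matrices~\cite{ILP}.\hfill$\diamond$
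\end{remark}

From now on, $q$ is a fixed rapidity. Put $h_j=\partial_{u_p}R_j(p,q)|_{p=q}$. Representing $x$ by $-m$ with $0\le m_l<N$, and writing $|m|=\sum_lm_l$ and $(\omega;\omega)_a=\prod_{s=1}^a(1-\omega^s)$, we find
\begin{equation}\label{eq:h}
h_j=\sum_{\substack{0\le m_l<N\\|m|=N}}\ \prod_l\frac1{(\omega;\omega)_{m_l}}\Big(\frac{\kappa_{l+j,l}}{A_{l+j}(q)B_l(q)}\Big)^{m_l}\ r^j_{-m}.
\end{equation}
Let $\cA$ be the algebra generated by the faces $|j|<Ln$. The \emph{$\mathfrak{sl}_n$ chiral Potts chain} is defined by the Hamiltonian
\[
H=\sum_{|j|<Ln}h_j\in\cA.
\]

For the low-temperature expansion, fix distinct complex numbers $b_1,\dots,b_n,u_q$ and put
\[
a_l=b_l+\eta_l^N,\qquad\kappa_{l,l}=\eta_l,
\]
with formal variables $\eta_l$. The other roots are power series in these variables, chosen so that $A_l(q)=B_l(q)$ at $\eta=0$. By~\eqref{eq:h}, $h_j$ vanishes at $\eta=0$ when $n\mid j$. The chain then falls apart into mutually commuting \emph{blocks} $\cS_\nu$, $-L\le\nu<L$, where $\cS_\nu$ is generated by the faces $\nu n<j<(\nu+1)n$.

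Order $\C$ lexicographically, first by the real and then by the imaginary part. The \emph{lowest idempotent} of an element of a finite-dimensional algebra is the spectral idempotent of its least eigenvalue. For a formal power series $H$, it is the series $\frac1{2\pi\mathrm i}\oint(z-H)^{-1}dz$, where the contour surrounds only the least eigenvalue of the constant term.

\begin{lemma}\label{lem:block}
At $\eta=0$, the lowest idempotent $P_\nu$ of $\sum_{\nu n<j<(\nu+1)n}h_j$ satisfies $P_\nu\cS_\nu P_\nu=\C P_\nu$.
\end{lemma}
The proof is given in Appendix~\ref{app:block}. Consider the monomials
\begin{equation}\label{eq:U}
U_{l,\nu}\propto r^{\nu n+1}_{y_1}\cdots r^{\nu n+n-1}_{y_{n-1}},\qquad y_j=\delta_l-\delta_{l-j}.
\end{equation}
Since $y_{j-1}-y_j=\alpha_{l-j}$, equations~\eqref{eq:chi} and~\eqref{eq:alg} show that $U_{l,\nu}$ commutes with all faces except the two adjacent to its block, where
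\begin{equation}\label{eq:Ucomm}
U_{l,\nu}\,r^{\nu n}_x=\omega^{x_l}r^{\nu n}_x\,U_{l,\nu},\qquad U_{l,\nu}\,r^{\nu n+n}_x=\omega^{-x_l}r^{\nu n+n}_x\,U_{l,\nu}.
\end{equation}
By Lemma~\ref{lem:block}, we can normalize it by $U_{l,\nu}P_\nu=P_\nu$. Then $U_{l,\nu}^N=1$ and $\prod_lU_{l,\nu}=1$.

Put $P=\prod_\nu P_\nu$. Suppose that a monomial $O$ has a nontrivial factor on some face divisible by $n$. Applying~\eqref{eq:Ucomm} to the block on the left of the first such face, we get $POP=0$. Thus $P\cA P=\C P$. The lowest idempotent $\Pi$ of $H$ is a deformation of $P$, so the ground state is non-degenerate, and expectation values are defined by
\[
\Pi O\Pi=\langle O\rangle\Pi.
\]
The same applies to any chain made of consecutive blocks.

\begin{definition}
The \emph{order parameter} associated with $k\in\Z^n$ is
\[
M_k=\langle\sigma_k\rangle\in\C[[\eta_1,\dots,\eta_n]],\qquad\sigma_k=\prod_{\nu\ge0}\prod_lU_{l,\nu}^{k_l}.
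\]
We extend $k$ to all $l\in\Z$ by $k_{l+n}=k_l+N$, and call it \emph{monotone} if $k_l\le k_{l+1}$ for all $l$.\hfill$\diamond$
\end{definition}

\begin{remark}
The operator $\sigma_k$ commutes with all faces except $j=0$, and $\sigma_kr^0_x=\omega^{\sum_lk_lx_l}r^0_x\sigma_k$. In the representation of Remark~\ref{rem:dict}, $r^0_x$ shifts the spin $s$ at the centre of the chain. Thus $\sigma_k$ is the character $\omega^{\sum_lk_l(s_l-s_{l+1})}$ of that spin, the spin at the boundary being fixed.\hfill$\diamond$
\end{remark}

The answer involves the cross-ratios
\[
\Gamma_{il}=\Gamma_{li}=\frac{(a_i-a_l)(b_i-b_l)}{(a_i-b_l)(b_i-a_l)}=1-\frac{(a_i-b_i)(a_l-b_l)}{(a_i-b_l)(a_l-b_i)}.
\]

\begin{theorem}\label{thm:main}
For every monotone $k$, coefficient by coefficient,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}M_k=\prod_{1\le i<l\le n}\Gamma_{il}^{\,(k_l-k_i)(N-k_l+k_i)/2N^2}.
\end{equation}
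In particular, for $1\le i<j\le n$, $0\le r\le N$ and $I=\{i,\dots,j-1\}$,
\begin{equation}\label{eq:two}
\lim_{L\to\infty}\big\langle\omega^{r(s_i-s_j)}\big\rangle=\prod_{l\in I,\ m\notin I}\Gamma_{lm}^{\,r(N-r)/2N^2}.
\end{equation}
\end{theorem}
Formula~\eqref{eq:two} is the case where $k_l$ equals $0$, $r$ and $N$ for $l<i$, $l\in I$ and $l\ge j$, respectively.

\begin{example}
For $n=2$, the even faces flip spins and the odd faces couple neighbouring spins. The curve used in~\cite{Baxter} has the branch points $(a_1,b_1,a_2,b_2)=(k',0,1/k',\infty)$. Thus $\Gamma_{12}=1-k'^2$, and~\eqref{eq:two} is the known formula~\eqref{eq:AMPT}.\hfill$\diamond$
\end{example}

\begin{example}
For $n=3$ and $N=2$, $G$ is the Klein four-group, as in~\cite[Example 2]{K}, and $h_j$ is a sum of three anticommuting terms. The three nontrivial order parameters are obtained by cyclic permutations from
\[
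\lim_{L\to\infty}\big\langle(-1)^{s_1-s_2}\big\rangle=(\Gamma_{12}\Gamma_{13})^{1/8}=1+\frac{\eta_1^2\eta_2^2}{8(b_1-b_2)^2}+\frac{\eta_1^2\eta_3^2}{8(b_1-b_3)^2}+\cdots.
\]
\hfill$\diamond$
\end{example}

\section{Calculation of the order parameters}

In this section, we deduce Theorem~\ref{thm:main} from the following recursion. We assume that $L\ge3$.

\begin{proposition}\label{prop:rec}
Let $k$ be monotone and $k_i<k_{i+1}$. Modulo terms of total degree at least $(L-2)/2$,
\begin{equation}\label{eq:rec}
\frac{M_kM_{\delta_i}}{M_{k+\delta_i}}\equiv\prod_{l=i+1}^{i+n-1}\Gamma_{il}^{\,(N+k_i-k_l)/N^2}.
\end{equation}
\end{proposition}
Its proof requires some preparation.

\subsection{A reversed rapidity line}
Let $\cB_j$ be the algebra obtained from $\cA$ by inserting two new faces $e,f$ between the faces $j$ and $j+1$. Their generators satisfy $e_xe_y=e_{x+y}$, $f_xf_y=f_{x+y}$ and
\[
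r^j_xe_y=\chi(y,x)e_yr^j_x,\qquad e_xf_y=\chi(x,y)f_ye_x,\qquad f_xr^{j+1}_y=\chi(y,x)r^{j+1}_yf_x.
\]
Non-adjacent faces commute; this now includes the faces $j$ and $j+1$. One may think of a line of opposite orientation running between $e$ and $f$.

Denote the generators of $\cB_{j+1}$ by primes. By~\eqref{eq:chi}, the formulas
\begin{equation}\label{eq:iso}
r'^{\,j+1}_x=f_xe_x,\qquad e'_x=f_{-x^+},\qquad f'_x=r^{j+1}_xf_{x^+},\qquad r'^{\,m}_x=r^m_x\quad(m\ne j+1)
\end{equation}
define an isomorphism $\cB_{j+1}\simeq\cB_j$, by which we identify all these algebras. Note that $f'_xe'_x=r^{j+1}_x$. In $\cB_j$, we write $\bar R_m,\bar h_m$ for $R_m,h_m$ with $r^m_x$ replaced by $f_xe_x$.

Let $\pi_z$, $z\in G$, be the minimal idempotents of the face $f$ of $\cB_j$, with $f_y\pi_z=\chi(z,y)\pi_z$. For a rapidity $p$, put
\[
Q_j=Q_j(q,p)=\sum_{z\in G}\frac{\pi_z}{c^{j+1}_z(q,p)},\qquad
g_j=Q_j^{-1}\bar h_{j+1}Q_j+Q_j^{-1}\partial Q_j,\qquad H_j(p)=g_j+\sum_{|m|<Ln}h_m,
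\]
where $\partial=\partial_{u_q}$ and all generators are those of $\cB_j$. The element $g_j$ belongs to the algebra generated by $e$ and $f$.

\begin{lemma}\label{lem:move}
Up to additive scalars,
\begin{equation}\label{eq:move}
g_j=Q_{j-1}\bar h_jQ_{j-1}^{-1}+(\partial Q_{j-1})Q_{j-1}^{-1},\qquad Q_jH_j(p)Q_j^{-1}=H_{j+1}(p).
\end{equation}
\end{lemma}
\begin{proof}
We claim that, in $\cB_j$,
\begin{equation}\label{eq:rot}
C\,\bar R_{j+1}(q',q)\,Q_j(q',p)\,Q_{j-1}(q,p)=Q_j(q,p)\,Q_{j-1}(q',p)\,\bar R_j(q',q),
\end{equation}
where $C$ is the scalar in~\eqref{eq:dual} for the triple $(q',q,p)$. All factors belong to the algebra generated by the faces $f$ and $j$ of $\cB_{j-1}$. This algebra acts faithfully on $\C^G$ by
\[
f_y|z\rangle=\chi(z,y)|z\rangle,\qquad r^j_y|z\rangle=\chi(y,z)|z+y\rangle,
\]
and then $f'_y|z\rangle=|z+y\rangle$. Define covectors $(x|$ by $(x|z\rangle=\chi(x,z)$. They satisfy $(x|f'_y=\chi(x,y)(x|$ and $(x|r^j_y=\chi(x,y)(x+y|$. Hence the matrix elements of the two sides of~\eqref{eq:rot} between $(x|$ and $|z\rangle$ are
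\[
\frac{C\chi(x,z)}{c^j_z(q,p)}\sum_y\frac{c^{j+1}_y(q',q)}{c^{j+1}_{y+x}(q',p)}\chi(x,y)\chi(y,z),\qquad
\frac{\chi(x,z)}{c^{j+1}_x(q,p)}\sum_y\frac{c^j_y(q',q)}{c^j_{y+z}(q',p)}\chi(x,y)\chi(y,z).
\]
They are equal by~\eqref{eq:dual}. Differentiating~\eqref{eq:rot} at $q'=q$ gives the first identity in~\eqref{eq:move}.

For $m\ne j+1$, the term $h_m$ commutes with $Q_j$ and is the same in $\cB_j$ and $\cB_{j+1}$. The remaining terms give
\[
Q_j(g_j+h_{j+1})Q_j^{-1}=\bar h_{j+1}+\big[Q_jh_{j+1}Q_j^{-1}+(\partial Q_j)Q_j^{-1}\big].
\]
The identification~\eqref{eq:iso} interchanges $h_{j+1}$ and $\bar h_{j+1}$. So the first summand is $h_{j+1}$ of $\cB_{j+1}$, and the bracket is $g_{j+1}$ up to a scalar.
\end{proof}

\subsection{Breaking the line near a pair of branch points}
Fix $i$ and nonzero complex numbers $w_l$, and substitute
\begin{equation}\label{eq:scale}
\eta_i=w_i\eta^2,\qquad\eta_l=w_l\eta\quad(l\ne i),
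\end{equation}
where $\eta$ is now a single variable. Let $t$ be another variable. Solving
\[
u_p=b_i+\eta_i^N\Big(1-t^N\prod_{l\ne i}\frac{u_p-b_l}{u_p-a_l}\Big)^{-1}
\]
by iteration, we obtain a series $u_p$ with $\prod_l(u_p-a_l)/(u_p-b_l)=t^N$. Its coefficients are rational functions of $t^N$ with poles only at $t^N=1$, and
\begin{equation}\label{eq:ends}
u_p|_{t=0}=a_i,\qquad u_p|_{t=\infty}=b_i.
\end{equation}
Choose the roots $A_l(p),B_l(p)$ so that the ratios $\varrho_l=A_l(p)/B_l(p)$ satisfy
\[
\varrho_l=1+O(\eta)\quad(l\ne i),\qquad\prod_l\varrho_l=t.
\]
These roots are power series in $\eta$ over the field $\Bbbk=\C\big(t,(1-t^N)^{1/N}\big)$, and $A_i(p),B_i(p)$ are $O(\eta^2)$. Let $\tilde p$ be obtained from $p$ by multiplying $A_i(p)$ by $\omega$.

\begin{lemma}\label{lem:reg}
After scalars are added, $H_j(p)$ and $H_j(\tilde p)$ are power series in $\eta$ with the same constant term, which has complex coefficients. The lowest idempotents satisfy $Q_j\Pi_j(p)Q_j^{-1}=\Pi_{j+1}(p)$, and similarly for $\tilde p$.
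\end{lemma}
\begin{proof}
Let $n\nmid h$. The $N$ factors $X_l-\omega^sY_l$ occurring in $c^h(q,p)$ are power series, and their product $\kappa_{l+h,l}^N(u_q-u_p)$ is a unit. So each of them is a unit. Their constant terms do not depend on $t$, and are the same for $\tilde p$. One of $j,j+1$ is not divisible by $n$, so one of the two expressions for $g_j$ proves the first assertion.

Taking traces, we see that the scalar omitted in $Q_jH_jQ_j^{-1}=H_{j+1}$ is a power series with a complex constant term. The lowest idempotent is the spectral idempotent of those eigenvalues which reduce to the least one at $\eta=0$. It is preserved by conjugation and by adding such a scalar.
\end{proof}

Fix an irreducible representation of $\cB_{-1}$ in which $\Pi_{-1}(p)$ is nonzero. For an operator $W$, regard $[W]_j=\Pi_j(\tilde p)W\Pi_j(p)$ as a map from the image of $\Pi_j(p)$ to that of $\Pi_j(\tilde p)$. If $[W_0]_j$ is invertible, put
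\[
(W:W_0)_j=\frac{\operatorname{Tr}\big([W_0]_j^{-1}[W]_j\big)}{\operatorname{rank}\Pi_j(p)}.
\]
By Lemma~\ref{lem:reg}, this ratio does not change if we replace $j$ by $j+1$ and apply the \emph{move} $W\mapsto Q_j(q,\tilde p)WQ_j(q,p)^{-1}$ to both arguments.

Put $\sigma^-_k=\prod_{\nu<0}\prod_lU_{l,\nu}^{-k_l}$. In $\cA$, the element $(\sigma^-_k)^{-1}\sigma_k$ is central, and its $N$-th power is $1$. It acts as $1$ on $P$, hence on $\Pi$. So $\sigma^-_k$ and $\sigma_k$ are interchangeable in expectation values. In $\cB_{-1}$, equations~\eqref{eq:chi} and~\eqref{eq:Ucomm} show that $(\sigma^-_k)^{-1}f_y\sigma_k$ is central for $y=\sum_lk_l\alpha_l$. Thus, in our representation,
\begin{equation}\label{eq:junction}
\sigma^-_k=\mathrm{const}\cdot f_y\sigma_k,\qquad y_l=k_l-k_{l-1}.
\end{equation}
We will compute the function
\[
F_k=(\sigma^-_k:1)_{-1}
\]
in two ways. The invertibility of $[1]_{-1}$ will be established along the way.

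\subsection{Folding the line to the right and to the left}
Let $k$ be as in Proposition~\ref{prop:rec}, and put $K=L-1$ and
\begin{equation}\label{eq:mu}
\mu_k=\prod_{l=i+1}^{i+n-1}\varrho_l^{\,N+k_i-k_l}.
\end{equation}
The next lemma describes the analogues of the two half-rows of $L$-operators used in~\cite{Baxter}; such operators go back to~\cite{BS,BKMS}.

\begin{lemma}\label{lem:paths}
Up to a common nonzero scalar factor, the moves to the position $Kn$ transform the pair $(\sigma^-_k,1)$ into $(\sigma^-_kT,T)$. Similarly, the inverse moves to the position $-Kn-1$ transform it into $(\mathrm{const}\cdot\mu_kT_k\sigma_k,T_*)$. Here $T,T_k,T_*$ are power series in $\eta$ with the following properties.
\begin{enumerate}
\item[(a)] A term with nontrivial factors on $d$ of the faces divisible by $n$ is $O(\eta^d)$.
\item[(b)] Let $1\le\nu<K$. The sum of the terms of $T$ that are trivial on the face $\nu n$ is the product of a \emph{near part}, supported on the side of this face containing the face $0$, and a \emph{far part}, supported on the other side. The same holds for $T_k,T_*$ and the face $-\nu n$. The near parts have coefficients in $\C[t][[\eta]]$, and $T_k,T_*$ have the same far part.
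\item[(c)] At $\eta=0$, $T$ and $T_*$ are polynomials in $t$ whose constant terms are nonzero scalars. The expectation values of their near parts at $\eta=0$ are nonzero multiples of $\theta(t)^\nu$ and $\theta_*(t)^{\nu-1}$. Here $\theta,\theta_*$ are nonzero polynomials, independent of $L$ and of the $w_l$, with $\deg\theta=1$ and $\deg\theta_*\le N-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the move between the positions $j$ and $h=j+1$. The weight $c^h(q,p)$ is built from
\[
X_l=A_{l+h}(q)B_l(p),\qquad Y_l=B_l(q)A_{l+h}(p),
\]
and passing to $\tilde p$ multiplies $Y_{i-h}$ by $\omega$. We have $e_x\pi_z=\pi_{z-x}e_x$, $f'_y\pi_z=\pi_{z+y}f'_y$ and $\sum_z\omega^{-z_l}\pi_z=f_{\alpha_l}$. Therefore~\eqref{eq:phi} and~\eqref{eq:shift} give
\begin{align}
Q_j(q,\tilde p)\,e_x\,Q_j(q,p)^{-1}&\propto e_x\,\frac{X_l-\omega Y_lf_{\alpha_l}}{\kappa_{l+h,l}},&x&=\delta_l-\delta_{i-h},\label{eq:right}\\
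Q_j(q,\tilde p)^{-1}f'_y\,Q_j(q,p)&\propto f'_y\prod_l\prod_{s=0}^{m_l-1}\frac{X_l-\omega^{-s}Y_lf_{\alpha_l}}{\kappa_{l+h,l}},&y&=m+\delta_{i-h},\label{eq:left}
\end{align}
for any $l$ and any $m\in\Z_{\ge0}^n$ with $|m|=N-1$. The omitted scalars do not depend on $l$ or $m$.

We read~\eqref{eq:right} as the motion of one particle, placed at the site $l\in\Z/n\Z$. By~\eqref{eq:iso}, up to powers of $\omega$,
\[
e_x=r'^{\,h}_x\,e'_{\delta_{l-1}-\delta_{i-h-1}},\qquad e_xf_{\alpha_l}=r'^{\,h}_x\,e'_{\delta_l-\delta_{i-h-1}}.
\]
The factor $r'^{\,h}_x$ commutes with all later $Q$'s, and the second factor is of the form required for the next move. Thus the particle either \emph{hops} to $l-1$, with weight $X_l$, or \emph{stays} at $l$, with weight $Y_l$.

In the same way,~\eqref{eq:left} describes $N-1$ particles with occupation numbers $m$. Since $f'_y=r^h_yf_{y^+}$ and $y^+=m^++\delta_{i-(h-1)}$, each particle either hops from $l$ to $l+1$, with weight $X_l$, or stays, with weight $Y_l$. The factor $r^h_y$ is left behind. All other constants in a step depend only on that step and on $h$ modulo $n$.

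\emph{Motion to the right.} The operator $\sigma^-_k$ commutes with all the $Q$'s used, and the particle starts at the site $i$ with $h=0$. It makes $Kn+1$ steps. Its hops contribute the consecutive factors $B_i(p),B_{i-1}(p),\dots$, and its stays contribute $A_i(p),A_{i+1}(p),\dots$. We divide by the factor of the path without stays. A path with $s$ stays then depends on $p$ only through
\begin{equation}\label{eq:wr}
\varrho_i\varrho_{i+1}\cdots\varrho_{i+s-1}.
\end{equation}

\emph{Motion to the left.} We use~\eqref{eq:junction}. The operator $\sigma_k$ commutes with all the $Q$'s used. The particles start with $h=-1$ and
\[
m_l=k_l-k_{l-1}-\delta_{l,i+1}\ge0,\qquad i<l\le i+n.
\]
For the operator $1$, we start with $m=(N-1)\delta_{i+1}$. Each particle makes $Kn$ steps. If it starts at $l$, its hops contribute $B_l(p),B_{l+1}(p),\dots$, and its stays contribute $A_{l-1}(p),A_{l-2}(p),\dots$. After division by $\prod_{l'}B_{l'}(p)^K$, a particle with $s$ stays therefore contributes
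\begin{equation}\label{eq:wl}
\varrho_{l-1}\varrho_{l-2}\cdots\varrho_{l-s}.
\end{equation}
From this we extract the unit $\varrho_{i+1}\cdots\varrho_{l-1}$. The product of the extracted units over all particles is $\mu_k$.

In both cases, we also multiply by $\eta_i$ for each particle and each step with $n\mid h$. At such a step, a particle at the site $l$ has the factor $\eta_i/\kappa_{l,l}=\eta_i/\eta_l$. This is $1$ for $l=i$, and it is $O(\eta)$ otherwise, by~\eqref{eq:scale}. The remaining $\kappa$'s, the $\varrho_l$ and the $A_l(q),B_l(q)$ are units. This defines the power series $T,T_k,T_*$. For $n\mid h$, the factor left on the face $h$ is trivial exactly when all particles are at $i$. This proves (a).

Suppose that all particles are at $i$ when they reach the face $\pm\nu n$. Their further motion is then independent of their past, so the sum over paths factorizes. On the right, the number of stays made so far is divisible by $n$, and the corresponding part of~\eqref{eq:wr} is a power of $t$. On the left, this number $s_0$ satisfies $l-s_0=i+1-an$ with $a\ge0$. The corresponding part of~\eqref{eq:wl} is the extracted unit times $t^a$, and the rest is $\varrho_i\varrho_{i-1}\cdots$, whatever the starting site. This proves (b).

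At $\eta=0$ we have $\varrho_i=t$ and $\varrho_l=1$ for $l\ne i$. In $T$ and $T_*$, any stay therefore produces a positive power of $t$, and the path without stays gives a nonzero scalar. Moreover, all particles must be at $i$ whenever $n\mid h$. In the $n$ steps across a block, each particle then either always hops or always stays, and contributes $t^0$ or $t^1$. So each block gives an element of $\cS_\nu[t]$ of degree at most $1$ on the right and at most $N-1$ on the left, the same for all blocks. On the right, its leading coefficient is a nonzero multiple of $U_{i,\nu}$. In $T_*$, the first $n-1$ steps must all be hops. Compressing by the idempotents of Lemma~\ref{lem:block}, we obtain (c).
\end{proof}

At $\eta=0$, the maps $[T]_{Kn}$ and $[T_*]_{-Kn-1}$ are endomorphisms, by Lemma~\ref{lem:reg}. By (c), they are polynomial in $t$ and invertible at $t=0$. Hence they are invertible over $\Bbbk$, and $F_k$ is well defined.

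Let $T^\circ\in\cA$ be the sum over the paths to the right which pass the faces $0,\dots,Ln-1$ and arrive at the site $i$, normalized like a near part of $T$. It is a polynomial in $t$ of degree $L$. Its constant term comes from the path without stays and is a scalar unit. Its leading coefficient comes from the path without hops and, by~\eqref{eq:U}, is a unit times $\sigma_{\delta_i}$. Therefore the series
\[
\Phi_k(t)=\frac{\langle\sigma_kT^\circ\rangle}{\langle T^\circ\rangle}=1+O(\eta)
\]
has coefficients in $\C[t,\theta^{-1}]$ that are bounded at infinity, and
\begin{equation}\label{eq:values}
\Phi_k(0)=M_k,\qquad\Phi_k(\infty)=M_{k+\delta_i}/M_{\delta_i}.
\end{equation}

\subsection{Cutting the chain}
We now remove the dependence on the distant line by a linked-cluster argument.

\begin{lemma}\label{lem:cut}
There is a series $\Psi_k(t)$ with coefficients in $\C[t,\theta_*^{-1}]$ such that
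\begin{equation}\label{eq:RH}
\Phi_k(t)\equiv F_k\equiv\mu_k\Psi_k(t)\pmod{\eta^{L-2}}.
\end{equation}
\end{lemma}
\begin{proof}
We have $F_k=(\sigma^-_kT:T)_{Kn}$. Introduce variables $\xi_1,\dots,\xi_{K-1}$. Multiply by $\xi_\nu$ the term $h_{\nu n}$ of the Hamiltonians, and all terms of $T$ and $T^\circ$ that are nontrivial on the face $\nu n$.

Each $\xi_\nu$ comes with at least one power of $\eta$, by~\eqref{eq:h} and Lemma~\ref{lem:paths}(a). So the coefficient of $\eta^d$ has degree at most $d$ in the $\xi$'s. This property is preserved by products, by inversion of series with invertible constant term, and by taking lowest idempotents. It therefore holds for the deformed $F_k$ and $\Phi_k$. For $d\le K-2$, every monomial in the coefficient of $\eta^d$ omits some $\xi_\nu$, and can be computed at $\xi_\nu=0$.

At $\xi_\nu=0$, each Hamiltonian is a sum of near and far parts, which belong to mutually commuting subalgebras. Its lowest idempotent is the product of the two lowest idempotents. The near part is a chain of consecutive blocks without the reversed line, so its idempotent compresses every operator to a scalar. By Lemma~\ref{lem:paths}(b), the far factors cancel, and both $F_k$ and $\Phi_k$ become
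\[
\langle\sigma^-_kT^{\mathrm{near}}\rangle/\langle T^{\mathrm{near}}\rangle,
\]
computed in the near chain. Setting all $\xi_\nu=1$ gives the first congruence.

Next, $F_k=\mathrm{const}\cdot\mu_k(T_k\sigma_k:T_*)_{-Kn-1}$. We repeat the argument with the faces $-\nu n$. At $\xi_\nu=0$, the last ratio becomes $\langle T_k^{\mathrm{near}}\sigma_k\rangle/\langle T_*^{\mathrm{near}}\rangle$. By (b) and (c), the coefficients of this series belong to $\C[t,\theta_*^{-1}]$. This gives the second congruence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rec}}
We solve~\eqref{eq:RH} in three steps.

\paragraph{\it Step 1: logarithms.}
Both $\Phi_k$ and $\mu_k$ are $1+O(\eta)$, hence so is $\Psi_k$. Modulo $\eta^{L-2}$,
\begin{equation}\label{eq:log}
\log\Phi_k-\log\Psi_k\equiv\log\mu_k=\sum_{l=i+1}^{i+n-1}\frac{N+k_i-k_l}N\log\frac{u_p-a_l}{u_p-b_l}.
\end{equation}
The coefficients of $\log\Phi_k$ can have a pole only at the zero $t_0$ of $\theta$. Those of $\log\Psi_k$ can have finite poles only at the zeros of $\theta_*$. Those of $\log\mu_k$ are rational functions of $t^N$, bounded at infinity, with poles only at $t^N=1$.

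\paragraph{\it Step 2: the poles are separated.}
Take $L>3N+2$ and $k_l=k_i+1$ for $i<l<i+n$. The part of the coefficient of $\eta^{3N}$ in $\log\mu_k$ that depends on $t$ is
\[
\frac{N-1}N\,\frac{w_i^N}{1-t^N}\sum_{l\ne i}\frac{w_l^N}{(b_i-b_l)^2}.
\]
For generic $w_l$, it has $N$ distinct poles. By~\eqref{eq:log}, they are all among $t_0$ and the at most $N-1$ zeros of $\theta_*$. Hence
\[
t_0^N=1,\qquad\theta_*(t_0)\ne0.
\]
This conclusion does not depend on $L$, $k$ or the $w_l$.

\paragraph{\it Step 3: principal parts.}
Let $S(t)$ be the principal part of $\log\mu_k$ at $t_0$, taken in each order in $\eta$. By Step~2 and~\eqref{eq:log},
\[
\log\Phi_k(t)\equiv\log\Phi_k(\infty)+S(t).
\]
Since $\log\mu_k$ is a function of $t^N$, we also have
\[
\log\mu_k(t)=\log\mu_k(\infty)+\sum_{s=0}^{N-1}S(\omega^st).
\]
Put $t=0$ in both equations. Using~\eqref{eq:values} and~\eqref{eq:ends}, we obtain
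\[
\log\frac{M_kM_{\delta_i}}{M_{k+\delta_i}}\equiv S(0)=\frac1N\log\frac{\mu_k(0)}{\mu_k(\infty)}=\sum_{l=i+1}^{i+n-1}\frac{N+k_i-k_l}{N^2}\log\Gamma_{il}.
\]
This holds modulo $\eta^{L-2}$ after the substitution~\eqref{eq:scale}, for all nonzero $w_l$. So the two sides agree on every monomial in $\eta_1,\dots,\eta_n$ of total degree less than $(L-2)/2$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $E$ be the even $N$-periodic function on $\Z$ with $E(r)=r(N-r)/2N^2$ for $0\le r\le N$. Put
\[
D(k)=\log M_k-\sum_{1\le i<l\le n}E(k_l-k_i)\log\Gamma_{il}.
\]
This depends only on $k$ modulo $N$, and it vanishes when $k_1=\dots=k_n$. For $1\le r\le N$ we have $E(r)+E(1)-E(r-1)=(N-r)/N^2$. Thus Proposition~\ref{prop:rec} states that
\[
D(k+\delta_i)\equiv D(k)+D(\delta_i)
\]
whenever both $k$ and $k+\delta_i$ are monotone.

Start from $k_i=0$, $k_{i+1}=\dots=k_{i+n-1}=N$, and increase $k_i$ by one $N$ times. All these sequences are monotone, so $ND(\delta_i)\equiv0$. Any monotone $k$ is reached from $(k_1,\dots,k_1)$ through monotone sequences, by raising first $k_n$, then $k_{n-1}$, and so on. Hence $D(k)\equiv0$ modulo terms of total degree at least $(L-2)/2$. Letting $L\to\infty$ gives~\eqref{eq:main}.\qed

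\begin{remark}\label{rem:scope}
Three questions are not settled here. First, Theorem~\ref{thm:main} is an identity of perturbation series. The right-hand side of~\eqref{eq:main} converges for small $\eta_l$, but we have not proved that the finite-volume series converge uniformly in $L$. Second, the monotone sequences give all characters of the spin that involve two layers, but in general not all those involving three or more. Third, all lines of our chain have the same orientation, as in the MSTR. In the lattice of~\cite{BKMS} the orientations alternate, and for $n\ge3$ we make no claim about its ground states.\hfill$\diamond$
\end{remark}

\begin{thebibliography}{99}
\bibitem{AMPT} G.~Albertini, B.~M. McCoy, J.~H.~H. Perk, and S.~Tang, \emph{Excitation spectrum and order parameter for the integrable $N$-state chiral Potts model}, Nuclear Phys. B \textbf{314} (1989), 741--763.
\bibitem{AYP} H.~Au-Yang and J.~H.~H. Perk, \emph{Spontaneous magnetization of the integrable chiral Potts model}, arXiv:1003.4805.
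\bibitem{Baxter} R.~J. Baxter, \emph{The order parameter of the chiral Potts model}, J. Stat. Phys. \textbf{120} (2005), 1--36.
\bibitem{BaxterDet} R.~J. Baxter, \emph{Spontaneous magnetization of the superintegrable chiral Potts model: calculation of the determinant $D_{PQ}$}, arXiv:0912.4549.
\bibitem{BPA} R.~J. Baxter, J.~H.~H. Perk, and H.~Au-Yang, \emph{New solutions of the star-triangle relations for the chiral Potts model}, Phys. Lett. A \textbf{128} (1988), 138--142.
\bibitem{BQ} R.~J. Baxter and G.~R.~W. Quispel, \emph{Hamiltonian limit of the 3D Zamolodchikov model}, J. Stat. Phys. \textbf{58} (1990), 411--430.
\bibitem{BB} V.~V. Bazhanov and R.~J. Baxter, \emph{New solvable lattice models in three dimensions}, J. Stat. Phys. \textbf{69} (1992), 453--485.
\bibitem{BKMS} V.~V. Bazhanov, R.~M. Kashaev, V.~V. Mangazeev, and Yu.~G. Stroganov, \emph{$(Z_N\times)^{n-1}$ generalization of the chiral Potts model}, Comm. Math. Phys. \textbf{138} (1991), 393--408.
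\bibitem{BS} V.~V. Bazhanov and Yu.~G. Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. \textbf{59} (1990), 799--817.
\bibitem{BM} H.~E. Boos and V.~V. Mangazeev, \emph{Bethe ansatz for the three-layer Zamolodchikov model}, arXiv:solv-int/9903010.
\bibitem{DJMM} E.~Date, M.~Jimbo, K.~Miki, and T.~Miwa, \emph{Generalized chiral Potts models and minimal cyclic representations of $U_q(\widehat{\mathfrak{gl}}(n,\C))$}, Comm. Math. Phys. \textbf{137} (1991), 133--147.
\bibitem{HKN} S.~Howes, L.~P. Kadanoff, and M.~den Nijs, \emph{Quantum model for commensurate-incommensurate transitions}, Nuclear Phys. B \textbf{215} (1983), 169--208.
\bibitem{ILP} R.~Inoue, T.~Lam, and P.~Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 25--78.
\bibitem{Iorgov} N.~Iorgov, V.~Shadura, Yu.~Tykhyy, S.~Pakuliak, and G.~von Gehlen, \emph{Spin operator matrix elements in the superintegrable chiral Potts quantum chain}, arXiv:0912.5027.
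\bibitem{JMN} M.~Jimbo, T.~Miwa, and A.~Nakayashiki, \emph{Difference equations for the correlation functions of the eight-vertex model}, J. Phys. A \textbf{26} (1993), 2199--2210.
\bibitem{K} R.~Kashaev, \emph{Matrix star-triangle relations}, arXiv:2611.20056.
\bibitem{Yang} C.~N. Yang, \emph{The spontaneous magnetization of a two-dimensional Ising model}, Phys. Rev. \textbf{85} (1952), 808--816.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:block}}\label{app:block}
\begin{proof}
We work in $\cS=\cS_0$ at $\eta=0$, on the irreducible curve $A_l=B_l$. Put
\[
z_l=B_l(p)/B_l(q),\qquad\cT(p)=R_1(p,q)\cdots R_{n-1}(p,q).
\]
The block Hamiltonian $H_0$ is the derivative of $\cT(p)$ at $p=q$. Let $\tr$ be the normalized trace of the regular representation, that is, the coefficient of $1$. Then $\tr\cT(p)=1$.

\emph{Commutativity.} Repeated use of~\eqref{eq:mstr} gives
\[
R_0(p,p')\prod_{j=1}^nR_j(p,q)\prod_{j=0}^{n-1}R_j(p',q)\propto\prod_{j=1}^nR_j(p',q)\prod_{j=0}^{n-1}R_j(p,q)\,R_n(p,p'),
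\]
where $j$ increases from left to right. As $\eta\to0$, both $R_0$ and $R_n$ tend to $1$. Thus $\cT(p)\cT(p')\propto\cT(p')\cT(p)$. The factor is a root of unity, as we see by taking determinants, and it equals $1$ by continuity. Let $\mathcal C$ be the commutative algebra generated by the $\cT(p)$ and the $U_{l,0}$. For a character $\lambda$ of $\mathcal C$, let $P_\lambda$ be its idempotent and put $\lambda(p)=\lambda(\cT(p))$.

\emph{Inversion.} By~\eqref{eq:mstr} with $r=p$, the product $R_j(p,q)R_j(q,p)$ is supported both on the face $j$ and on the face $j+1$. So it is a scalar $s_j$. With $\rho_l=Y_l/X_l$, equation~\eqref{eq:phi} gives
\[
s_j=\sum_{x\in G}\frac{c^j_x(p,q)c^j_{-x}(q,p)}{\chi(x,x)}=\sum_{x\in G}\prod_l\frac{1-\rho_l}{1-\omega^{-x_l}\rho_l}
=N^{n-1}\prod_l\frac{1-\rho_l}{1-\rho_l^N}\ \sum_{a=0}^{N-1}\Big(\prod_l\rho_l\Big)^a.
\]
At $\eta=0$ we have $\rho_l=z_l/z_{l+j}$, so $\prod_l\rho_l=1$. Since $\tr\cT(p)^{-1}=1/(s_1\cdots s_{n-1})$, we obtain
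\begin{equation}\label{eq:char}
\sum_{\lambda,\lambda'}\tr P_\lambda\,\tr P_{\lambda'}\,\frac{\lambda(p)}{\lambda'(p)}=\tr\cT(p)\,\tr\cT(p)^{-1}=\prod_{a\ne b}\frac1N\sum_{m=0}^{N-1}\Big(\frac{z_a}{z_b}\Big)^m.
\end{equation}
For $a\ne b$, the equality $z_a^N=z_b^N$ holds only at $u_p=u_q$. Hence $\cT(p)$ is regular and invertible whenever $u_p\notin\{u_q,b_1,\dots,b_n\}$, including $u_p=\infty$.

\emph{The ratios are monomials.} By~\eqref{eq:shift}, the substitution $z_l\mapsto\omega z_l$ replaces $c^j_x$ by a multiple of $\omega^{x_{l-j}}c^j_{x-y_j}$, with $y_j$ as in~\eqref{eq:U}. On the other hand,
\[
\prod_{j=1}^{n-1}r^j_{x^j}\prod_{j=1}^{n-1}r^j_{y_j}=\prod_{j=1}^{n-1}\chi(x^j,y_j-y_{j-1})\,r^j_{x^j+y_j},\qquad\chi(x,y_j-y_{j-1})=\omega^{x_{l-j}}.
\]
So this substitution replaces $\cT(p)$ by a multiple of $\cT(p)U_{l,0}$, and it multiplies $\lambda(p)/\lambda'(p)$ by an $N$-th root of unity. Consequently, this ratio is a monomial in the $z_l$ times a rational function of $u_p$. It equals $1$ at $p=q$, so it has no zeros or poles over $u_q$. By the previous paragraph, its zeros and poles all lie over the points $b_l$. Since $z_l^N=(u_p-b_l)/(u_q-b_l)$, we conclude that
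\[
\frac{\lambda(p)}{\lambda'(p)}=\prod_lz_l^{m_l},\qquad\lambda(H_0)-\lambda'(H_0)=\sum_lm_l\beta_l,\qquad\beta_l=\frac1{N(u_q-b_l)},
\]
for some $m\in\Z^n$ with $|m|=0$.

\emph{Multiplicities.} Suppose that $u_p,u_q,b_1,\dots,b_n$ are algebraically independent over $\mathbb Q$. Then so are the ratios $z_a/z_n$, $a<n$. The numbers $\tr P_\lambda$ are rational, so~\eqref{eq:char} is an identity of Laurent polynomials. It says that the eigenvalues of $H_0\otimes1-1\otimes H_0$, with normalized multiplicities, are the numbers
\[
\sum_{a\ne b}m_{ab}(\beta_a-\beta_b),\qquad0\le m_{ab}<N,
\]
each choice of $(m_{ab})$ having the weight $N^{-n(n-1)}$. By continuity of the characteristic polynomial, this holds for all values of the parameters. The $\beta_l$ are distinct, so the greatest of these numbers arises from exactly one choice. Therefore the idempotents $P_0,P_0'$ of the least and the greatest eigenvalues of $H_0$ satisfy
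\begin{equation}\label{eq:ext}
\tr P_0\,\tr P_0'=N^{-n(n-1)}.
\end{equation}

Finally, $\cS$ is a twisted group algebra of $G^{n-1}$. If its centre has dimension $d$, then it is a sum of $d$ matrix algebras of equal size, and a primitive idempotent has trace $(d\,|G|^{n-1})^{-1/2}$. Since $\chi$ is non-degenerate, a central monomial is determined by its factor on the first face. Thus $d\le|G|=N^{n-1}$, and every nonzero idempotent has trace at least $N^{-n(n-1)/2}$. By~\eqref{eq:ext}, $P_0$ attains this bound, so it is primitive.
\end{proof}
\end{document}
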